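\documentclass[reqno,twoside,11pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newcommand{\sym}{\mathrm{sym}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ii}{\mathrm{i}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[The Monge-Amp\`ere system in linear codimension]
{The Monge-Amp\`ere system: flexibility in linear codimension and an
obstruction in codimension less than $d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $\cC^{1,\alpha}$ solutions of the Von K\'arm\'an system, the weak
form of the Monge-Amp\`ere system, in dimension $d$ and codimension $k$.
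Lewicka proved that they are dense among subsolutions when
$\alpha<\frac{1}{1+d(d+1)/k}$. We replace the quadratic dependence on $d$
by a linear one: density holds whenever $\alpha<\frac{1}{1+8d/k}$. It also
holds for $\alpha<\frac{1}{2\lceil d/k\rceil-1}$ if $k<d$, for
$\alpha<\frac12$ if $k\geq d$, and for all $\alpha<1$ if
$k\geq\lfloor (d+1)^2/4\rfloor$. The last codimension is asymptotically
half of the one found by Cao, Hirsch, Inauen and Lewicka, and for $d\geq5$
it makes the system overdetermined.

In the opposite direction, we prove that if $k<d$ and $\alpha$ is close to
$1$, then solutions of the homogeneous system have the convex hull
property. Hence density for all $\alpha<1$ is impossible in codimension
less than $d$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\omega\subset\R^d$ with $d\geq2$. The Monge-Amp\`ere system,
introduced by Lewicka in \cite{Lew}, prescribes the leading order of the
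Riemann curvature of a shallow graph over $\omega$:
\begin{equation*}\tag{MA}\label{MA}
\begin{split}
& v:\omega\to \R^k,\\
& \mathfrak{Det}\,\nabla^2v \doteq \big[\langle \partial_{is}v,
\partial_{jt}v\rangle-\langle \partial_{it}v,\partial_{js}v\rangle
\big]_{i,j,s,t=1\ldots d}=F\quad\mbox{ in }\;\omega.
\end{split}
\end{equation*}
For a vector field $v$ and a symmetric matrix field $A$, put:
$$Q(v)=\frac12(\nabla v)^T\nabla v,\qquad
\mathfrak{C}^2(A)_{ij,st}=\partial_{is}A_{jt}+\partial_{jt}A_{is}
-\partial_{it}A_{js}-\partial_{js}A_{it}.$$
Then $\mathfrak{Det}\,\nabla^2v=-\mathfrak{C}^2(Q(v))$ for
$v\in W^{2,2}_{loc}$, and locally $\mathfrak{C}^2$ annihilates exactly the
symmetric gradients. Accordingly, $v$ is called a weak solution of
(\ref{MA}) with $F=-\mathfrak{C}^2(A)$ if it can be completed to a solution
of the Von K\'arm\'an system:
\begin{equation*}\tag{VK}\label{VK}
\begin{split}
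& v:\omega\to \R^k,\quad w:\omega\to\R^d,\\
& Q(v)+\sym\nabla w=A\quad\mbox{ in }\;\omega.
\end{split}
\end{equation*}
These $d_*=d(d+1)/2$ equations are the small slope limit of the equations
for an isometric immersion of a $d$-dimensional metric in $\R^{d+k}$. One
says that (\ref{VK}) is \emph{flexible up to $\cC^{1,\alpha_0}$} if, for
$A\in\cC^{1,1}$ and each $\alpha<\alpha_0$, all strict subsolutions are
uniform limits of $\cC^{1,\alpha}$ solutions. The case $\alpha_0=1$ is
called \emph{full flexibility}.

\medskip

\noindent The first flexibility result for (\ref{VK}) is due to Lewicka and
Pakzad \cite{LP}, who adapted the scheme of Conti, De Lellis and
Sz\'ekelyhidi \cite{CDS}. For general $d$ and $k$, the main theorem of
\cite{Lew} gives $\alpha_0=\frac{1}{1+2d_*/k}$; see \cite{LL} for the
counterpart for isometric immersions. This exponent has since been improved
in three situations, surveyed in \cite{IL2}.
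\begin{itemize}
\item For $d=2$, one has $\alpha_0=\frac13$ if $k=1$ by Cao, Hirsch and
Inauen \cite{CHI}, and $\alpha_0=1$ if $k\geq2$ by Inauen and Lewicka
\cite{IL}.
\item For $k=1$, Inauen \cite{In}, refining \cite{CHI2}, reached
$\frac1{2d-1}$ for isometric immersions and noted that his method applies
in the Monge-Amp\`ere setting.
\item For $k\geq d_*-d+1$, full flexibility was proved by Cao, Hirsch,
Inauen and Lewicka \cite{CHIL}. The earlier bound was $k\geq 2d_*$,
obtained in \cite{Lew} by the method of K\"all\'en \cite{Kallen}.
\end{itemize}
Isometric immersions in codimension $k=d$ were studied in \cite{CS,Zhao},
with exponents of order $1/d$. In all these results, an exponent that stays
away from $0$ as $d\to\infty$ needs a codimension of order $d^2$. We show
that a codimension of order $d$ suffices, for any fixed exponent below $1$.

\subsection{Flexibility in arbitrary dimension and codimension}
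Define:
\begin{equation}\label{alpha0}
\alpha_0(d,k)=\left\{\begin{array}{ll}
\displaystyle\frac{1}{2\lceil d/k\rceil-1} & \mbox{ if }\; 1\leq k<d,\\[3mm]
\displaystyle\max\Big\{\frac12,\;\frac{1}{1+8d/k}\Big\} &
\mbox{ if }\; d\leq k<\lfloor (d+1)^2/4\rfloor,\\[3mm]
1 & \mbox{ if }\; k\geq\lfloor (d+1)^2/4\rfloor.
\end{array}\right.
\end{equation}
In every case $\alpha_0(d,k)\geq\frac{1}{1+8d/k}$. Below, $\cC^\beta$ means
$\cC^{0,\beta}$ when $\beta\in(0,1]$ and $\cC^{1,\beta-1}$ when
$\beta\in(1,2]$. Our main result reads:

\begin{theorem}\label{th_main}
Suppose that $\omega\subset\R^d$ is open and bounded, $\beta\in(0,2]$ and
$A\in\cC^\beta(\bar\omega,\R^{d\times d}_\sym)$. Let
$v\in\cC^1(\bar\omega,\R^k)$ and $w\in\cC^1(\bar\omega,\R^d)$ be such that
$A-Q(v)-\sym\nabla w$ is positive definite on $\bar\omega$. Then, for all:
$$\epsilon>0\quad\mbox{ and }\quad
0<\alpha<\min\Big\{\frac\beta2,\;\alpha_0(d,k)\Big\},$$
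one can find $\tilde v\in\cC^{1,\alpha}(\bar\omega,\R^k)$ and
$\tilde w\in\cC^{1,\alpha}(\bar\omega,\R^d)$ with:
$$\|\tilde v-v\|_0\leq\epsilon,\qquad \|\tilde w-w\|_0\leq\epsilon,\qquad
Q(\tilde v)+\sym\nabla\tilde w=A\quad\mbox{ in }\;\bar\omega.$$
\end{theorem}

\noindent This strictly improves the results quoted above for all $d\geq3$
and $2\leq k\leq d_*-d$, that is, in every codimension $k\geq2$ in which
full flexibility was not known. For example, at $k=d$ the exponent
$\frac1{d+2}$ of \cite{Lew} becomes $\frac12$, and at $(d,k)=(4,6)$ the
exponent $\frac3{13}$ becomes $1$. For $d\geq5$ we have
$d+\lfloor(d+1)^2/4\rfloor<d_*$, so full flexibility occurs with fewer
unknowns than equations. For $k=1$ or $d=2$ we recover the exponents of
\cite{CHI,In,IL} and do not improve them.

\medskip

\noindent Theorem \ref{th_main} follows by iterating the ``stage'' below.
For symmetric matrix fields on $\R^d$, we write $H\equiv H'$ if
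$\mathfrak{C}^2(H-H')=0$ in distributions. Thus symmetric gradients,
including constant matrices, may be discarded, and $w$ is recovered only at
the very end.

\begin{theorem}\label{th_stage}
Let $\gamma>0$ satisfy $\frac1{1+2\gamma}<\alpha_0(d,k)$. There are
exponents $J,S>0$ with $J<\gamma S$ and the following property. Assume that
$v:\R^d\to\R^k$ and $\cD:\R^d\to\R^{d\times d}_\sym$ are smooth and:
$$\|\nabla^{(m+2)}v\|_0+\|\nabla^{(m)}\cD\|_0\leq C_m
\quad\mbox{ for all }\; m\geq0.$$
Then for each $K\geq1$ there are smooth $V:\R^d\to\R^k$ and
$\tilde\cD:\R^d\to\R^{d\times d}_\sym$ with:
$$Q(v+V)+\tilde\cD\equiv Q(v)+\cD,\qquad
\|V\|_2\leq CK^J,\qquad\|\tilde\cD\|_0\leq CK^{-S}.$$
The constant $C$ is determined by $d,k,\gamma$ and the sequence $\{C_m\}$.
\end{theorem}

\noindent Three ideas enter the proof. The first is to tilt the
corrugations slightly. A wave with frequency vector $K\eta+e_j$ contributes
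to $Q$ a multiple of $K^2\eta\otimes\eta+2K\sym(\eta\otimes e_j)+O(1)$, and
such waves interact with each other only at order $O(1)$. One component of
$v$ can therefore cancel a whole row of the deficit $\cD$, if its diagonal
entry is $O(K^2)$ and its other entries are $O(K)$. The second idea is to
give each coordinate its own frequency, so that these proportions are
restored after every step. The third is to concentrate the $d_*$ rank-one
parts of $\cD$ on thin slabs, at most $d$ of which overlap. Then $2d$
components of $v$ suffice to carry $d_*$ spirals.

\medskip

\noindent Several ingredients come from earlier work. Integration by parts
of oscillating errors, and the treatment of a row by one family of
directions, are due to \cite{CHI2,In}. The gain from keeping the direction
of oscillation fixed in a given codimension was found in \cite{IL,CHIL},
and our splitting of the coordinates in two halves generalizes the
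splitting $d=1+(d-1)$ of \cite{CHIL}. The spirals are those used in
\cite{Kallen,Lew}, and the slabs are suggested by the Mikado flows of
\cite{DS}.

\subsection{An obstruction in codimension $\mathbf{k<d}$}
In view of \cite{IL}, one could hope for full flexibility in a codimension
independent of $d$. Our second result rules this out.

\begin{theorem}\label{th_rigid}
For $1\leq k<d$ there is $\alpha_1=\alpha_1(d,k)<1$ with the following
property. Let $\alpha_1<\alpha<1$ and let
$(v,w)\in\cC^{1,\alpha}_{loc}(\omega,\R^k\times\R^d)$ solve (\ref{VK}) with
$A=0$. Then $v(U)$ lies in the convex hull of $v(\partial U)$, for every
open $U\Subset\omega$.
\end{theorem}

\noindent For $\cC^2$ solutions this follows from the classical argument of
Tompkins \cite{To} and Otsuki \cite{Ot}. For $d=2$, $k=1$ and
$\alpha>\frac23$, solutions are known to be developable \cite{LP}; see also
\cite{DP}. Those proofs rely on degree theory. Ours combines the contact
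set method of Aleksandrov with an affine renormalization in the spirit of
Caffarelli \cite{Caf}.

\subsection{Consequences for the Monge-Amp\`ere system}

\begin{corollary}\label{cor_MA}
Let $\omega\subset\R^d$ be nonempty, open and bounded.
\begin{itemize}
\item[(i)] If $F=-\mathfrak{C}^2(A)$ with $A\in\cC^{1,1}(\bar\omega)$ and
$0<\alpha<\alpha_0(d,k)$, then the $\cC^{1,\alpha}$ weak solutions of
(\ref{MA}) are dense in $\cC^0(\bar\omega,\R^k)$.
\item[(ii)] If $F=0$, $k<d$ and $\alpha_1(d,k)<\alpha<1$, then they are not
dense.
\end{itemize}
In particular, the least codimension $k_{\rm full}(d)$ in which (\ref{VK})
is fully flexible obeys:
$$d\leq k_{\rm full}(d)\leq\Big\lfloor\frac{(d+1)^2}{4}\Big\rfloor.$$
\end{corollary}

\noindent These bounds do not determine $k_{\rm full}(d)$ when $d\geq3$;
for $d=3$ they leave the values $3$ and $4$. We also do not know whether
the exponents below $1$ in (\ref{alpha0}) are optimal, and our $\alpha_1$
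is not explicit. Finally, \cite{IL2} transfers suitably formulated stages
from (\ref{VK}) to isometric immersions. That formulation asks for bounds
that we do not track, so we make no claim about isometric immersions.

\subsection{Organization and notation}
Section \ref{sec_step} contains the tilted ``step''. Theorem \ref{th_stage}
is proved in sections \ref{sec_stage} and \ref{sec_slab}, Theorem
\ref{th_main} in section \ref{sec_NK}, and Theorem \ref{th_rigid} with
Corollary \ref{cor_MA} in section \ref{sec_rigid}.

\medskip

\noindent As in \cite{Lew}, functions on $\bar\omega$ are restrictions of
functions of the same class on $\R^d$. We write $\|\cdot\|_m$ for the
$\cC^m$ norm, $[\,\cdot\,]_\alpha$ for the H\"older seminorm, $B_r(x)$ for
open balls, $B_r=B_r(0)$, and $a\odot b=\sym(a\otimes b)$. For
$\mu\in(0,\infty)^d$ and $\delta>0$, the notation:
$$f=O_\mu(\delta)\quad\mbox{ means }\quad
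\|\partial_1^{m_1}\ldots\partial_d^{m_d}f\|_0\leq
C_{m_1\ldots m_d}\,\delta\,\mu_1^{m_1}\ldots\mu_d^{m_d}
\quad\mbox{ for all }\; m_1,\ldots,m_d\geq0.$$
A scalar $\mu$ stands for $(\mu,\ldots,\mu)$. The constants may depend on
$d$, $k$, the number of steps performed, and the constants of the same kind
in the hypotheses. They never depend on $K$ or on the particular fields.

\section{Convex integration: the tilted ``step'' and auxiliary facts}
\label{sec_step}

Since $\sym\nabla\big((\nabla v)^TV\big)=\sym\big((\nabla v)^T\nabla V\big)
+\langle V,\nabla^2v\rangle$, where
$\langle V,\nabla^2v\rangle=\sum_cV^c\nabla^2v^c$, we have:
\begin{equation}\label{expand}
Q(v+V)\equiv Q(v)+\sum_{c=1}^k\big(Q(V^c)-V^c\nabla^2v^c\big).
\end{equation}
The components of $v$ can thus be treated one at a time. Fix $K\geq1$ and
$\eta\in\R^d$ with $1\leq|\eta|\leq2$. We call a matrix field $H$
\emph{$\eta$-adapted} if:
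\begin{equation}\label{adapted}
H=K^2a\,\eta\otimes\eta+K\eta\odot b+F\quad\mbox{ with }\; a,b,F=O_1(1),
\end{equation}
where $a$ is scalar, $b$ is a vector and $F$ is a symmetric matrix.

\begin{lemma}\label{lem_step}
Let $H$ and $H'$ be $\eta$-adapted. Put $\nu_j=K$ if $\eta_j\neq0$, and
$\nu_j=1$ otherwise. Then there are a scalar function $V=O_\nu(1)$ and a
matrix field $\cE=O_\nu(1)$ such that:
\begin{equation}\label{step_eq}
Q(V)-VH'\equiv H+\cE.
\end{equation}
Moreover, $\nabla^2V$ has the form (\ref{adapted}) with coefficients
$O_\nu(1)$ in place of $O_1(1)$.
\end{lemma}

\begin{proof}
Write $H$ as in (\ref{adapted}). With a large constant $\bar C$, define
$a_n\geq1$ by:
$$a_n^2=\bar C+\frac{b_n}{2n}\quad\mbox{ for }\; n=1\ldots d,\qquad
a_{d+1}^2=\bar C+\frac{1}{(d+1)^2}\Big(a-\sum_{n=1}^d\frac{nb_n}{2}\Big).$$
Then $a_n=O_1(1)$. With the convention $e_{d+1}=0$, set:
$$f_n=a_ne^{\ii\langle e_n,x\rangle},\quad f_{-n}=\bar f_n,\quad
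E_n=e^{\ii nK\langle\eta,x\rangle},\qquad
V=\sum_{0<|n|\leq d+1}f_nE_n.$$
The function $V$ is real. As $f_n=O_1(1)$ and $E_n=O_\nu(1)$, the claims
about $V$ and $\nabla^2V$ follow from the Leibniz rule.

Since $\nabla V=\sum_n(\ii nKf_n\eta+\nabla f_n)E_n$, the left hand side of
(\ref{step_eq}) equals $\sum_{|n|\leq2d+2}H_nE_n$, with complex
$\eta$-adapted $H_n$. The non-oscillating term is:
\begin{equation*}
\begin{split}
H_0&=\sum_{n=1}^{d+1}\Big(a_n^2(nK\eta+e_n)\otimes(nK\eta+e_n)
+\nabla a_n\otimes\nabla a_n\Big)\\
&=\mbox{a constant matrix}+K^2a\,\eta\otimes\eta+K\eta\odot b+O_1(1)
\equiv H+O_1(1).
\end{split}
\end{equation*}
For $n\neq0$ and any vector field $b'$, expanding $\sym\nabla(E_nb')$ gives
$KE_n\,\eta\odot b'\equiv\frac{\ii}{n}E_n\,\sym\nabla b'$. Using this also
with $a'\eta$ and $\nabla a'$ in place of $b'$, we get:
\begin{equation}\label{ibp}
E_n\big(K^2a'\eta\otimes\eta+K\eta\odot b'\big)\equiv
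E_n\Big(-\frac1{n^2}\nabla^2a'+\frac{\ii}{n}\sym\nabla b'\Big).
\end{equation}
Hence $H_nE_n\equiv O_\nu(1)$ for $n\neq0$. Summing and taking real parts
yields (\ref{step_eq}).
\end{proof}

\noindent We will use Lemma \ref{lem_step} after rescaling. Given an
amplitude $\kappa>0$ and frequencies $\mu\in(0,\infty)^d$, to work \emph{in
the units $(\kappa,\mu)$} means to use the variables:
\begin{equation}\label{units}
\hat x_i=\mu_ix_i,\qquad \hat v=\frac v\kappa,\qquad
\hat\cD_{ij}=\frac{\cD_{ij}}{\kappa^2\mu_i\mu_j},\qquad\mbox{so that }\quad
\hat\partial_{ij}\hat v=\frac{\partial_{ij}v}{\kappa\mu_i\mu_j}.
\end{equation}
The field $Q(v)$ transforms like $\cD$, and the relation $\equiv$ is
preserved. We omit the hats.

\medskip

\noindent We close with two standard facts. Let $\phi_l$ be a radial
mollifier at scale $l\in(0,1]$. Besides the elementary bounds
$\|\nabla^{(m)}(f*\phi_l)\|_0\leq Cl^{-m}\|f\|_0$ and
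$\|f-f*\phi_l\|_0\leq Cl^\beta\|f\|_{\cC^\beta}$ for $\beta\in(0,2]$, we
need the commutator estimate of \cite[Lemma 2.1]{CDS}:
\begin{equation}\label{commut}
\big\|\nabla^{(m)}\big((fg)*\phi_l-(f*\phi_l)(g*\phi_l)\big)\big\|_0
\leq Cl^{2-m}\|\nabla f\|_0\|\nabla g\|_0\quad\mbox{ for all }\; m\geq0.
\end{equation}

\begin{lemma}\label{lem_korn}
Let $\alpha\in(0,1)$ and let
$F\in\cC^{0,\alpha}(\bar B_{2t},\R^{d\times d}_\sym)$ satisfy
$\mathfrak{C}^2(F)=0$. Then $F=\sym\nabla W$, where $W$ is unique up to
affine maps with skew-symmetric gradient. It can be chosen so that, on
$B_t$ and with $C=C(d,\alpha)$:
$$\|W\|_0\leq Ct\|F\|_0,\qquad
[\nabla W]_\alpha\leq C\big([F]_\alpha+t^{-\alpha}\|F\|_0\big).$$
\end{lemma}

\begin{proof}
By scaling, take $t=1$. The existence of $W\in H^1(B_2)$ is Saint-Venant's
theorem, see \cite[Lemma 1.6]{Lew}. Korn's inequality gives the uniqueness
and a choice with $\|W\|_{H^1}\leq C\|F\|_0$. Now apply the interior
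$W^{1,p}$ and Schauder estimates to
$\Delta W=2\,\mathrm{div}F-\nabla\mathrm{tr}F$.
\end{proof}

\section{The ``stage'' by tilted corrugations: three cases of Theorem
\ref{th_stage}}\label{sec_stage}

By (\ref{alpha0}), Theorem \ref{th_stage} follows once it is established in
each of the four cases:
\begin{itemize}
\item[(a)] $k\geq d$ and $\gamma>\frac12$,
\item[(b)] $k\geq\lfloor(d+1)^2/4\rfloor$ and $\gamma>0$,
\item[(c)] $k<d$ and $\gamma>\lceil d/k\rceil-1$,
\item[(d)] $k\geq2d$ and $\gamma>4d/k$.
\end{itemize}

\begin{proof}[{\bf Proof of Theorem \ref{th_stage} in cases (a), (b), (c)}]
\mbox{}

{\bf 1. (The common scheme)} Starting from $(v_0,\cD_0)=(v,\cD)$, we build
finitely many pairs $(v_n,\cD_n)$ with $Q(v_n)+\cD_n\equiv Q(v)+\cD$. The
$n$-th step is performed in units $(\kappa_n,\mu_n)$, where
$\mu_{n,i}\geq1$. In these units, Lemma \ref{lem_step} is applied in some
components of $v_n$, and the other components are not changed. In the
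original variables we then have:
\begin{equation}\label{incr}
\|v_{n+1}-v_n\|_2\leq CK^2\kappa_n\max_i\mu_{n,i}^2.
\end{equation}
The field $V$ is the sum of these increments, and $\tilde\cD$ is the last
deficit. The number of steps is a multiple of an integer $N$, which depends
on $d,k,\gamma$ but not on $K$.

\medskip

{\bf 2. (Case (a))} Take $\kappa_n=K^{-3n/2}$ and $\mu_n=K^n$. We claim
that in the $n$-th units:
\begin{equation}\label{invA}
\cD_n=O_1(K),\qquad \nabla^2v_n^j\mbox{ is $e_j$-adapted for }j=1\ldots d.
\end{equation}
This is true at $n=0$. Given (\ref{invA}), we write
$\cD_n=\sum_je_j\odot(\cD_ne_j)$, where the $j$-th summand is
$e_j$-adapted. Apply Lemma \ref{lem_step} to it with $H'=\nabla^2v_n^j$,
and add the resulting function to $v_n^j$. By (\ref{expand}), we may take
for $\cD_{n+1}$ minus the sum of the errors $\cE$. Thus
$\cD_{n+1}=O_K(1)$.

The passage to the next units turns $O_K$ into $O_1$, multiplies the
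deficit by $K$, and multiplies the Hessians by $K^{-1/2}$. Together with
the last assertion of Lemma \ref{lem_step}, this gives (\ref{invA}) at
$n+1$. After $N$ steps, (\ref{incr}) and (\ref{invA}) yield:
$$\|V\|_2\leq CK^{2+N/2},\qquad
\|\tilde\cD\|_0\leq CK\kappa_N^2\mu_N^2=CK^{1-N}.$$
The quotient $J/S=(2+N/2)/(N-1)$ is less than $\gamma$ for large $N$.

\medskip

{\bf 3. (Case (b): directions and units)} Split $\{1\ldots d\}$ into sets
$I_0$ and $I_1$ of sizes $d_0=\lceil d/2\rceil$ and
$d_1=\lfloor d/2\rfloor$, and put $I_{n+2}=I_n$. Let:
$$\Xi_n=\{e_i+e_j;~i,j\in I_n,~i\leq j\}.$$
The matrices $\{\eta\otimes\eta\}_{\eta\in\Xi_n}$ form a basis of the
symmetric matrices supported in $I_n\times I_n$. Since:
$$|\Xi_0|+|\Xi_1|=\frac{d_0(d_0+1)}2+\frac{d_1(d_1+1)}2
=\Big\lfloor\frac{(d+1)^2}4\Big\rfloor\leq k,$$
we can reserve a separate component $v^\eta$ for each
$\eta\in\Xi_0\cup\Xi_1$. Define:
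$$\kappa_n=K^{1-n},\qquad\mu_0=1,\qquad
\mu_{n+1,i}=\left\{\begin{array}{ll}K\mu_{n,i}&\mbox{ if }\;i\in I_n,\\
\mu_{n,i}&\mbox{ otherwise.}\end{array}\right.$$
For an entry $(i,j)$, let $p_n\in\{0,1,2\}$ count how many of its two
indices lie in $I_n$, so that $p_n+p_{n+1}=2$. By (\ref{units}), the
passage from the $n$-th units to the next multiplies this entry of the
deficit by $K^{2-p_n}=K^{p_{n+1}}$, and this entry of a Hessian by
$K^{1-p_n}$. In particular, two consecutive passages dilate all coordinates
by $K$ and leave the values of Hessians unchanged.

\medskip

{\bf 4. (Case (b): induction)} We claim that in the $n$-th units:
\begin{equation}\label{invB}
(\cD_n)_{ij}=O_1(K^{p_n}),\qquad
\nabla^2v_n^\eta\mbox{ is $\eta$-adapted for all }\eta\in\Xi_n.
\end{equation}
The first statement holds at $n=0$. The second holds at $n=0$ and $n=1$,
because the components in question have not yet been modified, and
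$\nabla^2v=O_1(1)$ in both of these units.

Assume (\ref{invB}). Then $\cD_n=\sum_{\eta\in\Xi_n}H_\eta$ with
$\eta$-adapted $H_\eta$. Indeed, the block $p_n=2$ is expanded in the basis
$\{\eta\otimes\eta\}$. The entries with $p_n=1$ form a sum of terms
$K(2e_i)\odot b$ with $2e_i\in\Xi_n$ and $b=O_1(1)$. The remaining block is
$O_1(1)$. Apply Lemma \ref{lem_step} to $H_\eta$ and
$H'=\nabla^2v_n^\eta$, and add the resulting function to $v_n^\eta$. We get
$\cD_{n+1}=O_\nu(1)$, where $\nu_i=K$ for $i\in I_n$ and $\nu_i=1$
otherwise. In the next units this reads
$(\cD_{n+1})_{ij}=O_1(K^{p_{n+1}})$. The component $v^\eta$ is next used at
step $n+2$, and its Hessian is then $\eta$-adapted by step 3 and the last
assertion of Lemma \ref{lem_step}. This proves (\ref{invB}).

We have $\kappa_n\mu_{n,i}^2\leq K^2$ for all $n,i$, and $\mu_{2N}=K^N$.
Thus, after $2N$ steps:
$$\|V\|_2\leq CK^4,\qquad
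\|\tilde\cD\|_0\leq CK^2\kappa_{2N}^2K^{2N}=CK^{4-2N},$$
and $J/S=4/(2N-4)$ is less than $\gamma$ for large $N$.

\medskip

{\bf 5. (Case (c): groups and units)} Let $m=\lceil d/k\rceil\geq2$. Split
$\{1\ldots d\}$ into groups $I_0,\ldots,I_{m-1}$ of size at most $k$, put
$I_{n+m}=I_n$, and define $p_n$ as before. Assign to each index $l$ a
component $c(l)\in\{1\ldots k\}$, injectively on each group. Let:
$$\kappa_n=K^{-n},\qquad\mu_0=1,\qquad
\mu_{n+1,i}=\left\{\begin{array}{ll}
K^{1/2}\mu_{n,i}&\mbox{ if }\;i\in I_{n+1},\\
K\mu_{n,i}&\mbox{ otherwise.}\end{array}\right.$$
Now the passage to the next units multiplies the entries of the deficit by
$K^{p_{n+1}/2}$, and those of a Hessian by $K^{p_{n+1}/2-1}\leq1$. Let
again $\nu_i=K$ on $I_n$ and $\nu_i=1$ elsewhere. Since $I_n$ and $I_{n+1}$
are disjoint, this passage turns $O_\nu$ into $O_1$. Finally, set:
$$\theta_{ij}=\left\{\begin{array}{ll}
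1&\mbox{ if }\;i=j,\\
0&\mbox{ if $i\neq j$ belong to the same group,}\\
1/2&\mbox{ if $i,j$ belong to different groups.}\end{array}\right.$$

\medskip

{\bf 6. (Case (c): induction)} We claim that in the $n$-th units:
\begin{equation}\label{invC}
(\cD_n)_{ij}=O_1(K^{\theta_{ij}+p_n/2}),\qquad
\partial_{ij}v_n=O_1(K^{\theta_{ij}}).
\end{equation}
This is true at $n=0$. Assume (\ref{invC}). An entry of $\cD_n$ with
$p_n\geq1$ is $O_1(K^2)$ if it is diagonal, and $O_1(K)$ otherwise. Hence
$\cD_n=\sum_{l\in I_n}H_l+\mathcal{R}$, where $H_l$ is $e_l$-adapted and
$\mathcal{R}$ collects the entries with $p_n=0$. Apply Lemma \ref{lem_step}
to $H_l$ and $H'=0$, obtaining $V_l$ and $\cE_l$, and add $V_l$ to
$v_n^{c(l)}$. By (\ref{expand}), we may take:
$$\cD_{n+1}=\mathcal{R}+\sum_{l\in I_n}
\big(V_l\nabla^2v_n^{c(l)}-\cE_l\big),\qquad\mbox{so that }\quad
(\cD_{n+1})_{ij}=O_\nu(K^{\theta_{ij}}).$$
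In the next units, this is the first bound in (\ref{invC}).

For the second bound, only the new functions $V_l$ need checking. If $q$ of
the two indices $i,j$ equal $l$, then $\partial_{ij}V_l=O_\nu(K^q)$, which
becomes $O_1(K^{q-1+p_{n+1}/2})$ in the next units. Since
$l\notin I_{n+1}$, this exponent is positive in only two situations. It
equals $1$ when $i=j=l$. It equals $\frac12$ when one index is $l$ and the
other lies in $I_{n+1}$. In both situations it equals $\theta_{ij}$, which
proves (\ref{invC}).

The quantities $\kappa_n\mu_{n,i}^2$ are nondecreasing in $n$, and
$\mu_{mN}=K^{(m-1/2)N}$. After $mN$ steps, therefore:
$$\|V\|_2\leq CK^{2+(m-1)N},\qquad\|\tilde\cD\|_0\leq CK^{2-N}.$$
The quotient $J/S$ tends to $m-1<\gamma$ as $N\to\infty$.
\end{proof}

\section{The ``stage'' by spirals on slabs: the last case of Theorem
\ref{th_stage}}\label{sec_slab}

Let $\eta_1,\ldots,\eta_{d_*}\in\Z^d$ enumerate the vectors $e_i+e_j$ with
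$i\leq j$. We first distribute these $d_*$ directions among $d$ labels, so
that no label is used twice at the same point.

\begin{lemma}\label{lem_labels}
There are smooth $1$-periodic functions $\chi_i:\R\to\R$ with
$\int_0^1\chi_i^2=1$, and smooth $\Z^d$-periodic functions
$\zeta_i^c:\R^d\to\R$, where $i=1\ldots d_*$ and $c=1\ldots d$, such that:
$$\sum_{c=1}^d\zeta_i^c(y)^2=\chi_i(\langle\eta_i,y\rangle)^2,\qquad
\mathrm{supp}\,\zeta_i^c\cap\mathrm{supp}\,\zeta_j^c=\emptyset
\quad\mbox{ for }\;i\neq j.$$
\end{lemma}

\begin{proof}
Choose $t_i\in\R$ so that $1,t_1,\ldots,t_{d_*}$ are rationally
independent. Any $d+1$ of the vectors $\eta_i$ satisfy a nontrivial integer
relation $\sum n_i\eta_i=0$, and then $\sum n_it_i\notin\Z$. Consequently,
for small $\tau>0$, each $y\in\R^d$ lies in at most $d$ of the sets
$\{\mathrm{dist}(\langle\eta_i,y\rangle,t_i+\Z)\leq\tau\}$.

Take smooth $1$-periodic $\chi_i$ and $g_i$ supported within distance
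$\tau$ of $t_i+\Z$, such that $\int_0^1\chi_i^2=1$, $0\leq g_i\leq1$, and
$g_i=1$ on $\mathrm{supp}\,\chi_i$. The interval $[0,d-1]$ can be covered
by $d$ open intervals of length less than $1$. Hence there are
$\psi_1,\ldots,\psi_d\in\cC_c^\infty(\R)$, with supports of diameter less
than $1$, such that $\sum_c\psi_c^2=1$ on $[0,d-1]$. Define:
$$s_i(y)=\sum_{j<i}g_j(\langle\eta_j,y\rangle),\qquad
\zeta_i^c(y)=\chi_i(\langle\eta_i,y\rangle)\,\psi_c(s_i(y)).$$
If $\langle\eta_i,y\rangle\in\mathrm{supp}\,\chi_i$, then
$s_i(y)\in[0,d-1]$, which gives the first claim. At such $y$ we also have
$s_j(y)\geq s_i(y)+1$ for all $j>i$, which gives the second.
\end{proof}

\begin{lemma}\label{lem_slab}
Let $1\leq\nu\leq\mu\leq\lambda$ be scalars and let $\cD=O_\nu(\delta)$.
There is $V:\R^d\to\R^{2d}$ with:
$$V=O_\lambda\Big(\frac{\delta^{1/2}}\lambda\Big),\qquad
Q(V)\equiv\cD+O_\mu\Big(\delta\,\frac{\nu^2}{\mu^2}
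+\delta\,\frac{\mu^2}{\lambda^2}\Big).$$
\end{lemma}

\begin{proof}
Expand $\cD$ in the basis $\{\eta_i\otimes\eta_i\}$ and add a large
multiple of $\delta$ to each coefficient. This gives
$\cD\equiv\sum_ia_i^2\eta_i\otimes\eta_i$ with $a_i=O_\nu(\delta^{1/2})$.
Put $u_i^c(x)=a_i(x)\zeta_i^c(\mu x)=O_\mu(\delta^{1/2})$. Identifying
$\R^{2d}$ with $\mathbb{C}^d$, define:
$$V^c=\frac{\sqrt2}{\lambda}\sum_{i=1}^{d_*}u_i^c\,
e^{\ii\lambda\langle\eta_i,x\rangle}\quad\mbox{ for }\;c=1\ldots d.$$
The functions $u_i^c$ are real and, for fixed $c$, have disjoint supports.
Therefore:
$$Q(V)=\sum_ia_i^2\chi_i(\mu\langle\eta_i,x\rangle)^2\eta_i\otimes\eta_i
+\frac1{\lambda^2}\sum_{i,c}\nabla u_i^c\otimes\nabla u_i^c.$$
The second term is $O_\mu(\delta\mu^2/\lambda^2)$. For the first, take a
periodic $X_i$ with $X_i''=\chi_i^2-1$. Two integrations by parts, as in
(\ref{ibp}), complete the proof:
\begin{equation*}
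a_i^2X_i''(\mu\langle\eta_i,x\rangle)\,\eta_i\otimes\eta_i\equiv
\frac1{\mu^2}X_i(\mu\langle\eta_i,x\rangle)\nabla^2(a_i^2)
=O_\mu\Big(\delta\,\frac{\nu^2}{\mu^2}\Big).\qedhere
\end{equation*}
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{th_stage} in case (d)}]
Let $N=\lfloor k/(2d)\rfloor\geq1$. We use Lemma \ref{lem_slab} to add
fields $V_1,\ldots,V_N$ in $N$ disjoint groups of $2d$ components. By
(\ref{expand}), adding $V_n$ changes the deficit by
$-Q(V_n)+\langle V_n,\nabla^2v\rangle$, where $\nabla^2v=O_1(1)$ is the
Hessian of the original field.

For $V_1$, apply the lemma to $\cD$ with
$(\delta,\nu,\mu,\lambda)=(1,1,K^2,K^4)$. Both $V_1$ and the new deficit
are $O_{K^4}(K^{-4})$. Inductively, suppose that the deficit before step
$n\geq2$ has the form:
\begin{equation}\label{invD}
O_{K^{n+2}}(K^{-2n})+O_{K^{n+3}}(K^{-2n-2}).
\end{equation}
Apply the lemma to the first summand, with
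$(\delta,\nu,\mu,\lambda)=(K^{-2n},K^{n+2},K^{n+3},K^{n+4})$. This replaces
that summand by $O_{K^{n+3}}(K^{-2n-2})$, while $V_n$ and
$\langle V_n,\nabla^2v\rangle$ are $O_{K^{n+4}}(K^{-2n-4})$. Thus
(\ref{invD}) holds at $n+1$. In the end:
$$\|V\|_2\leq CK^4,\qquad\|\tilde\cD\|_0\leq CK^{-2N-2},$$
and $J/S=2/(N+1)<4d/k<\gamma$.
\end{proof}

\section{The Nash-Kuiper iteration: a proof of Theorem \ref{th_main}}
\label{sec_NK}

The iteration follows the pattern of \cite{CDS,Lew}, except that $w$ takes
no part in it.

\begin{proof}[{\bf Proof of Theorem \ref{th_main}}]
\mbox{}

{\bf 1. (Reduction to a small deficit)} Fix $\gamma$ with:
\begin{equation}\label{gamma}
\alpha<\frac1{1+2\gamma}<\min\Big\{\frac\beta2,\;\alpha_0(d,k)\Big\},
\end{equation}
and let $\delta_0\in(0,1)$ be chosen later. By \cite[Theorem 1.1]{Lew}, the
assertion of Theorem \ref{th_main} is true for some positive exponent. In
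particular, (\ref{VK}) has a $\cC^1(\bar\omega)$ solution within
$\epsilon/4$ of $(v,w)$. Cutting it off and mollifying, we get
$v_0,w_0\in\cC_c^\infty(\R^d)$ within $\epsilon/2$ of $(v,w)$ on
$\bar\omega$, and such that $|A-Q(v_0)-\sym\nabla w_0|<\delta_0$ near
$\bar\omega$. Multiply this deficit by a cutoff function equal to $1$ on
$\bar\omega$, and redefine $A$ outside $\bar\omega$ accordingly. We may
thus assume:
$$A=Q(v_0)+\sym\nabla w_0+\cD_0\quad\mbox{ on }\;\R^d,\qquad
A,\cD_0\in\cC^\beta(\R^d),\qquad\|\cD_0\|_0\leq\delta_0.$$

\smallskip

{\bf 2. (One stage)} Suppose that a smooth $v_i$ and a continuous $\cD_i$
satisfy:
\begin{equation}\label{indNK}
Q(v_i)+\cD_i\equiv A,\qquad\|\nabla^2v_i\|_0\leq M_i,\qquad
\|\cD_i\|_0\leq\delta_i,
\end{equation}
with $l_i=\delta_i^{1/2}/M_i\leq1$. Put $\bar v=v_i*\phi_{l_i}$ and
$\bar\cD=(\cD_i+Q(v_i))*\phi_{l_i}-Q(\bar v)$, so that
$Q(\bar v)+\bar\cD\equiv A*\phi_{l_i}$. By (\ref{commut}), we have
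$\nabla^2\bar v=O_{1/l_i}(M_i)$ and $\bar\cD=O_{1/l_i}(\delta_i)$. Hence
Theorem \ref{th_stage} applies in the units $(M_il_i^2,1/l_i)$, with
constants $C_m$ depending only on $d,k$. With its output written in the
original variables, define $v_{i+1}=\bar v+V$ and
$\cD_{i+1}=\tilde\cD+A-A*\phi_{l_i}$. Then $Q(v_{i+1})+\cD_{i+1}\equiv A$,
and:
\begin{equation}\label{stageNK}
\begin{split}
&\|v_{i+1}-v_i\|_0\leq CK^J\frac{\delta_i}{M_i},\qquad
\|\nabla(v_{i+1}-v_i)\|_0\leq CK^J\delta_i^{1/2},\\
&\|\nabla^2v_{i+1}\|_0\leq CK^JM_i,\qquad
\|\cD_{i+1}\|_0\leq CK^{-S}\delta_i+Cl_i^\beta\|A\|_{\cC^\beta}.
\end{split}
\end{equation}

\smallskip

{\bf 3. (Iteration)} Pick $S'\in(J/\gamma,S)$. Fix $K$, depending only on
$d,k,\gamma$, so large that $\sigma=K^{S'}\geq2$ satisfies
$CK^J\leq\sigma^\gamma$ and $CK^{-S}\leq\frac1{2\sigma}$. Set:
$$\delta_i=\delta_0\sigma^{-i},\qquad M_i=M_0\sigma^{\gamma i},\qquad
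\mbox{where }\;M_0\geq1+\|v_0\|_2.$$
By (\ref{gamma}) we have $\beta(\gamma+\frac12)>1$, so
$l_i^\beta\leq l_0^\beta\sigma^{-i}$. If $M_0$ is large, the last term in
(\ref{stageNK}) is therefore at most $\delta_{i+1}/2$, and (\ref{indNK})
holds for all $i$. By interpolation:
$$[\nabla(v_{i+1}-v_i)]_\alpha\leq C\delta_i^{(1-\alpha)/2}M_i^\alpha,$$
which is summable because $\alpha<\frac1{1+2\gamma}$. Thus $v_i$ converges
in $\cC^{1,\alpha}(\R^d)$ to a field $\tilde v=v_0+U$, with:
$$Q(\tilde v)\equiv A,\qquad\|U\|_0\leq C\frac{\delta_0}{M_0},\qquad
\|\nabla U\|_0\leq C\delta_0^{1/2}.$$
Here and below, $C$ is independent of $\delta_0$, $M_0$ and $v_0$.

\smallskip

{\bf 4. (Recovering $\tilde w$)} Consider the $\cC^{0,\alpha}$ field:
$$F=A-Q(\tilde v)-\sym\nabla\big(w_0-(\nabla v_0)^TU\big)
=\cD_0-Q(U)+\langle U,\nabla^2v_0\rangle.$$
It satisfies $F\equiv0$ and $\|F\|_0\leq C\delta_0$. Lemma \ref{lem_korn}
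gives $W\in\cC^{1,\alpha}$ on a ball containing $\bar\omega$, with
$\sym\nabla W=F$ and $\|W\|_0\leq C\delta_0$. Put
$\tilde w=w_0-(\nabla v_0)^TU+W$. Then $(\tilde v,\tilde w)$ solves
(\ref{VK}), and it lies within $C\delta_0$ of $(v_0,w_0)$ on $\bar\omega$.
It remains to choose $\delta_0$ with $C\delta_0\leq\epsilon/2$.
\end{proof}

\section{The convex hull property: proofs of Theorem \ref{th_rigid} and
Corollary \ref{cor_MA}}\label{sec_rigid}

Throughout this section, a \emph{solution} is a $\cC^1$ pair $(v,w)$ with
$Q(v)+\sym\nabla w=0$. We will show that when $k<d$, a strict local minimum
of a component of $v$ forces the solution to bend on ever thinner
ellipsoids, at a rate that $\cC^{1,\alpha}$ regularity does not allow.

\medskip

\noindent For a solution on a convex set, define:
$$\Phi(x,y)=-\frac12|v(x)-v(y)|^2-\langle x-y,w(x)-w(y)\rangle.$$
Integrating the equation along the segment shows that $2\Phi(x,y)$ is the
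variance of $t\mapsto\frac{d}{dt}v(x+t(y-x))$ on $[0,1]$. Comparing the
means over the two halves of $[0,1]$, we get:
\begin{equation}\label{Phi}
\Phi\geq0,\qquad|v(x+h)+v(x-h)-2v(x)|^2\leq2\Phi(x+h,x-h).
\end{equation}
On vectors $Z=(c,b,a,p,q)\in\R\times\R^d\times\R^k\times\R^d\times\R$,
consider the symmetric bilinear form with
$[Z,Z]=2cq+2\langle b,p\rangle+|a|^2$. Put:
$$\mathcal{N}(x)=\Big(1,\;x,\;v(x),\;w(x),\;
-\frac12|v(x)|^2-\langle x,w(x)\rangle\Big).$$
Then $\Phi(x,y)=[\mathcal{N}(x),\mathcal{N}(y)]$. We will work with the
functions:
\begin{equation}\label{fZ}
f_Z(x)=[\mathcal{N}(x),Z]=q+\langle p,x\rangle+\langle a,v\rangle
+\langle b-cx,w\rangle-\frac c2|v|^2,
\end{equation}
always keeping track of the vector $Z$. Three transformation rules are
needed.
\begin{itemize}
\item[(R1)] Adding an affine function $\ell$ to $f_Z$ changes only $p$ and
$q$. It increases $[Z,Z]$ by
$2c\,\ell(x)+2\langle b-cx,\nabla\ell\rangle$, a quantity independent of
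$x$.

\item[(R2)] Let $P\in\R^{k\times d}$, let $R\in\R^{d\times d}$ be
skew-symmetric, and let $\bar v,\bar w$ be constant vectors. The pair:
$$\Big(v-Px-\bar v,\;\;w+P^Tv-\frac12P^TPx+Rx+\bar w\Big)$$
is a solution with the same $\Phi$. Relative to it, $f_Z$ is represented by
a vector with the same $c$, $b$ and $[Z,Z]$. Indeed, put $a'=a-Pb-c\bar v$
and $p'=p+P^Ta-\frac12P^TPb+Rb+c\bar w$. Then
$2\langle b,p'\rangle+|a'|^2-2\langle b,p\rangle-|a|^2$ is $c$ times a
linear function of $Z$. So, for a suitable linear $q'$, the map
$Z\mapsto(c,b,a',p',q')$ preserves $[\cdot,\cdot]$, and it sends the old
$\mathcal{N}$ to the new one.

\item[(R3)] Let $T$ be an invertible matrix and $\kappa,\kappa'>0$. In the
variable $y$ given by $x=x_0+Ty$, the pair $(v/\kappa,\,T^Tw/\kappa^2)$ is
a solution, and $\Phi$ becomes $\Phi/\kappa^2$. The function $f_Z/\kappa'$
is represented with $c$, $b$, $[Z,Z]$ replaced by:
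$$\frac{\kappa^2}{\kappa'}c,\qquad
\frac{\kappa^2}{\kappa'}T^{-1}(b-cx_0),\qquad
\Big(\frac\kappa{\kappa'}\Big)^2[Z,Z].$$
\end{itemize}

\begin{definition}
A \emph{well} of a solution on $\bar B_1$ is a function $f=f_Z$ such that:
$$|c|\leq1,\quad|b|\leq1,\quad[Z,Z]\leq1,\qquad
\min_{\bar B_1}f=0,\qquad f\geq1\;\mbox{ on }\;\bar B_1\setminus B_{1/2}.$$
\end{definition}

\noindent The main point is that every well contains a much thinner one.

\begin{lemma}\label{lem_well}
Let $k<d$ and $\Lambda\geq32$. There is $r_0=r_0(d,k,\Lambda)>0$ with the
following property. If a solution on $\bar B_1$ has a well, then there are
$x\in B_{1/2}$, $r\in[r_0,1/\Lambda]$ and a unit vector $e$, such that the
solution rescaled by {\rm (R3)} with:
\begin{equation}\label{thin}
x_0=x,\qquad\kappa=\frac{r^2}4,\qquad
T=16r\Big(\Id_d-\big(1-\frac1\Lambda\big)e\otimes e\Big)
\end{equation}
again has a well on $\bar B_1$.
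\end{lemma}

\begin{proof}
Note that $x+T\bar B_1\subset B_1$. In steps 1--4 we fix $r_0$ and a well
$f$ for which the conclusion fails. The constants $C$ depend only on
$d,k,\Lambda$, and we put $\vartheta=\frac1{2\Lambda}$.

\medskip

{\bf 1. (Contact points)} Let $\Sigma$ be the compact set of pairs
$(x,\xi)$ such that $|\xi|\leq\frac18$ and $x$ minimizes
$f(y)-\frac14|y|^2-\langle\xi,y\rangle$ over $y\in\bar B_1$. We call such
$x$ a \emph{contact point}. The minimum is at most $\frac1{16}$, while
outside $B_{1/2}$ the function is at least $\frac58$. Hence $x\in B_{1/2}$,
$0\leq f(x)\leq\frac3{16}$, $\nabla f(x)=\xi+\frac x2$, and:
\begin{equation}\label{touch}
f_x(y)\doteq f(y)-f(x)-\langle\nabla f(x),y-x\rangle\geq\frac14|y-x|^2
\quad\mbox{ on }\;\bar B_1.
\end{equation}
By (R1), $f_x$ is represented with the same $c,b$ as $f$ and with
$[Z,Z]\leq3$.

\medskip

{\bf 2. (Clusters extend in every direction)} Fix a contact point $x$ and
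$r\in[r_0,1/\Lambda]$. For $L\geq1$, we say that
$z_0=x,z_1,\ldots,z_m\in\bar B_1$ form an \emph{$L$-cluster} if:
$$f_x(z_i)\leq Lr^2\quad\mbox{ and }\quad\Phi(z_i,z_j)\leq Lr^4
\quad\mbox{ for all }\;i,j.$$
By (\ref{touch}), this implies $|z_i-x|\leq2L^{1/2}r$. We claim that for
each $L$-cluster with $m\leq d$ and each unit vector $e$, there is a point
$z$ with $\langle e,z-x\rangle\geq r/\Lambda$ which extends it to a
$CL$-cluster. Define:
$$g=f_x+\frac{1}{(m+1)\Lambda Lr^2}\sum_{i=0}^m\Phi(\cdot,z_i),\qquad
\bar g(y)=g(y)-\Lambda r\langle e,y-x\rangle,$$
and $Y=\{y\in\bar B_1;~\bar g(y)\leq3r^2\}$. Since $\bar g(x)\leq r^2$, we
have $x\in Y$. For $y\in Y$:
$$\frac14|y-x|^2\leq g(y)\leq3r^2+\Lambda r|y-x|,$$
so $|y-x|\leq5\Lambda r$ and $g(y)\leq6\Lambda^2r^2$. All the summands of
$g$ are nonnegative, so each $y\in Y$ extends the cluster to a
$CL$-cluster.

Suppose that the claim is false. Then $\langle e,y-x\rangle<r/\Lambda$ on
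$Y$. Together with $g\geq\frac14|y-x|^2$, this gives:
$$|y-x|\leq4r,\qquad|\langle e,y-x\rangle|\leq\frac{3r}\Lambda,\qquad
\bar g(y)\geq-r^2\qquad\mbox{ for all }\;y\in Y.$$
Thus $|\min\bar g|\leq r^2$ and $Y\subset x+TB_{1/2}$, with $T$ as in
(\ref{thin}). Outside $Y$ we have $\bar g-\min\bar g\geq2r^2$. Since
$\Phi(\cdot,z_i)=f_{\mathcal{N}(z_i)}$ and $\Lambda r\leq1$, the vector $Z$
representing $g$ satisfies:
$$|c|\leq1+\frac1{\Lambda r^2}\leq\frac1{r^2},\qquad
|b-cx|\leq\frac32+\frac2{\Lambda r}\leq\frac4{\Lambda r},\qquad
[Z,Z]\leq3+\frac2\Lambda+\frac1{\Lambda^2}\leq4.$$
By (R1), the function $\bar g-\min\bar g$ has the same $c,b$, and
$[Z,Z]\leq4+2+8\leq16$. Rescale it by (R3), with (\ref{thin}) and
$\kappa'=r^2$. Since $\|T^{-1}\|=\frac\Lambda{16r}$, the result is a well.
This contradicts our assumption on $f$ and proves the claim.

\medskip

{\bf 3. (Bounds near a contact point)} Start from the cluster $\{x\}$ and
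use step 2 $d$ times, each time with $e$ orthogonal to the vectors $z_i-x$
already found. This yields a $C$-cluster $z_0,\ldots,z_d$. Use step 2 once
more to get, for each unit $e$, a point $z_e$ extending this cluster. Now
rescale the solution and $f_x$ by (R3), with $x_0=x$, $T=r\Id_d$ and
$\kappa=\kappa'=r^2$. In the new variables:
$$z_0=0,\quad|z_i|,|z_e|\leq C,\quad|\det(z_1,\ldots,z_d)|\geq\Lambda^{-d},
\quad\langle e,z_e\rangle\geq2\vartheta,$$
and the numbers $f_x(z_i)$, $\Phi(z_i,z_j)$, $\Phi(z_i,z_e)$ lie in
$[0,C]$.

By (R2) we may assume that $v(z_i)=0$ for $i=0\ldots d$. Then
$|\langle z_i-z_j,w(z_i)-w(z_j)\rangle|\leq C$, so the affine interpolant
of $w$ at these points has bounded symmetric gradient. Using (R2) again, we
may also assume that $|w(z_i)|\leq C$. Now:
$$\Big|\frac12|v(z_e)|^2+\langle z_e-z_i,w(z_e)\rangle\Big|\leq C
\quad\mbox{ for }\;i=0\ldots d.$$
Taking differences in $i$ gives $|w(z_e)|\leq C$, and then
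$|v(z_e)|\leq C$. Given $y\in\bar B_\vartheta$, choose $e$ with
$w(y)=-|w(y)|e$. The inequality $\Phi(y,z_e)\geq0$ yields:
$$\frac12|v(y)-v(z_e)|^2+\vartheta|w(y)|\leq|z_e-y|\,|w(z_e)|\leq C.$$
The vector $Z$ representing the rescaled $f_x$ has $|c|\leq r^2$,
$|b|\leq2r$ and $[Z,Z]\leq3$. Evaluating (\ref{fZ}) at $z_0,\ldots,z_d$
bounds $p$ and $q$, and then $[Z,Z]\leq3$ bounds $a$. In summary, in this
normalization:
\begin{equation}\label{bounded}
|v|+|w|\leq C\;\mbox{ on }\;\bar B_\vartheta,\qquad
|a|+|p|+|q|\leq C,\qquad|b|+|c|\leq3r.
\end{equation}
Returning to the original variables, we have for every contact point $x$:
\begin{equation}\label{Phibound}
\Phi\leq Cr^4\quad\mbox{ on }\;
\bar B_{\vartheta r}(x)\times\bar B_{\vartheta r}(x),
\quad\mbox{ for all }\;r\in[r_0,1/\Lambda].
\end{equation}

\smallskip

{\bf 4. (The slope is Lipschitz above scale $r_0$)} Let
$(x,\xi),(x',\xi')\in\Sigma$ with $|x-x'|\leq\vartheta r$ and
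$r\in[r_0,1/\Lambda]$. Write $\nabla f(x')-\nabla f(x)=se$, where $s\geq0$
and $|e|=1$. Step 2 gives $z$ with $f_x(z)\leq Cr^2$ and
$\langle e,z-x'\rangle\geq\vartheta r$. Then:
$$0\leq f_{x'}(z)=f_x(z)-f_x(x')-s\langle e,z-x'\rangle
\leq Cr^2-s\vartheta r.$$
Hence $s\leq Cr$, and so $|\xi-\xi'|\leq Cr$.

\medskip

{\bf 5. (Blow-up)} Assume that the lemma is false, and take a
counterexample for each $r_0=1/n$. Along a subsequence, the sets $\Sigma_n$
converge to a compact set $\Sigma_\infty$, at Hausdorff distance
$\rho_n\to0$. By step 4, $\Sigma_\infty$ is the graph of a Lipschitz map
from a compact set $\Gamma\subset\bar B_{1/2}$ onto $\bar B_{1/8}$. So
$\Gamma$ has positive measure, and it has a point of density $\bar x$.
Choose contact points $x_n$ with $|x_n-\bar x|\leq\rho_n$, and put
$r_n=(\rho_n+1/n)^{1/2}$. Let $(v_n,w_n)$ and $Z_n$ be the normalized
objects of step 3 at $(x_n,r_n)$. They obey (\ref{bounded}).

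Since $\bar x$ is a point of density and $\rho_n=o(r_n)$, every point of
$\bar B_\vartheta$ lies within $o(1)$ of a rescaled contact point. Since
also $1/n=o(r_n)$, the bound (\ref{Phibound}) at these contact points
gives, uniformly on $\bar B_\vartheta\times\bar B_\vartheta$:
\begin{equation}\label{Philimit}
0\leq\Phi_n(y,y')\leq C\big(|y-y'|+o(1)\big)^4.
\end{equation}
By (\ref{Phi}), the second differences of $v_n$ with increment $h$ are at
most $C(|h|+o(1))^2$. Summing over the increments $2^jh$ with weights
$2^{-j}$, and using $|v_n|\leq C$, we get
$|v_n(y)-v_n(y')|\leq C|y-y'|+o(1)$ on $B_{\vartheta/2}$. Hence, on this
ball and along a subsequence, $v_n\to v$ uniformly, $w_n\to w$ weakly-$*$
in $L^\infty$, and $a_n\to a$. The second differences of $v$ are at most
$C|h|^2$, so $v\in W^{2,\infty}$.

Fix a unit vector $e$. In (\ref{Philimit}) put $y'=y+te$, let $n\to\infty$,
divide by $t^2$ and let $t\to0$. This gives
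$\partial_e\langle e,w\rangle=-\frac12|\partial_ev|^2$ in distributions.
Thus $Q(v)+\sym\nabla w=0$. Next, by (\ref{touch}), the second differences
of $f_{Z_n}$ centered at contact points are at least $\frac12|h|^2$. By
(\ref{bounded}), $f_{Z_n}$ differs from $\langle a_n,v_n\rangle$ by an
affine function and a uniformly small term. We conclude that:
\begin{equation}\label{gauss}
\mathfrak{Det}\,\nabla^2v=0\quad\mbox{ and }\quad
\langle a,\nabla^2v\rangle\geq\frac12\Id_d\qquad
\mbox{ a.e. in }\;B_{\vartheta/2}.
\end{equation}

\smallskip

{\bf 6. (Otsuki's argument)} Let $H:\R^d\times\R^d\to\R^k$ be the Hessian
of $v$ at a point where (\ref{gauss}) holds. Let the unit vector $X$
minimize $|H(X,X)|^2$. The minimum $\lambda$ is positive, by the inequality
in (\ref{gauss}). Since $k<d$, there is a unit vector $X'$ with $H(X,X')=0$
and $\langle X,X'\rangle\geq0$. The equation in (\ref{gauss}) gives
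$\langle H(X,X),H(X',X')\rangle=|H(X,X')|^2=0$. Hence, for all $t>0$:
$$\lambda+t^4|H(X',X')|^2=|H(X+tX',X+tX')|^2\geq\lambda|X+tX'|^4
\geq\lambda(1+2t^2).$$
This fails for small $t$, and the contradiction proves the lemma.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{th_rigid}}]
Put $\Lambda=(2\cdot32^4)^d$, take $r_0\leq1/\Lambda$ from Lemma
\ref{lem_well}, and define $\alpha_1\in(0,1)$ by
$(4/r_0^2)^{1-\alpha_1}=2$.

\medskip

{\bf 1. (A sequence of wells)} If the assertion fails for $U$, then
$\min_{\bar U}\langle a,v\rangle<\min_{\partial U}\langle a,v\rangle$ for
some unit $a\in\R^k$. For almost every $p\in\R^d$, the function
$\langle a,v\rangle+\langle p,x\rangle$ has a unique minimizer in $\bar U$,
because its minimum value is concave, and hence a.e. differentiable, in
$p$. For small $p$ this minimizer lies in $U$. After subtracting the
minimum and rescaling a small ball by (R3) with $\kappa=\kappa'$, we may
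assume that $(v,w)$ is $\cC^{1,\alpha}$ on $\bar B_5$ and has a well on
$\bar B_1$.

Apply Lemma \ref{lem_well} $n$ times. We obtain a rescaling $x=x_n+T_ny$ of
$(v,w)$, with amplitude $\kappa_n$ and with
$x_n+T_n\bar B_1\subset\bar B_1$, which has a well $f_n$. By (\ref{thin}):
$$\kappa_n\geq\Big(\frac{r_0^2}4\Big)^n,\qquad
\|T_n\|\leq32^n\kappa_n^{1/2},\qquad
|\det T_n|=\frac{\big(32^n\kappa_n^{1/2}\big)^d}{\Lambda^n}.$$
So the least singular value $\tau_n$ of $T_n$ is at most
$32^n\kappa_n^{1/2}\Lambda^{-n/d}$. Since $\alpha>\alpha_1$, it follows
that:
\begin{equation}\label{un}
u_n\doteq\frac{\|T_n\|\,\tau_n^{1+2\alpha}}{\kappa_n^2}
\leq\frac{32^{4n}}{\Lambda^{n/d}}\kappa_n^{\alpha-1}
\leq\Big(\frac12\Big(\frac4{r_0^2}\Big)^{1-\alpha}\Big)^n\to0.
\end{equation}

\smallskip

{\bf 2. (Contradiction with the regularity)} Let $y_*\in B_{1/2}$ be a zero
of $f_n$, and let $x_*=x_n+T_ny_*$. By (R2) we may assume that $v$,
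$\nabla v$, $w$ and $\nabla w$ vanish at $x_*$. This does not change
$[\nabla v]_\alpha$, and it induces a transformation of type (R2) of the
rescaled solution. On $B_{2t}(x_*)$ with $t\leq2$, we have
$|Q(v)|\leq Ct^{2\alpha}$ and $[Q(v)]_\alpha\leq Ct^\alpha$. Lemma
\ref{lem_korn} then gives $[\nabla w]_\alpha\leq Ct^\alpha$ on $B_t(x_*)$.
Hence, with $C$ independent of $n$:
$$|v(x)|\leq C|x-x_*|^{1+\alpha},\qquad|w(x)|\leq C|x-x_*|^{1+2\alpha}
\qquad\mbox{ on }\;\bar B_1.$$
Move from $y_*$ along the direction least stretched by $T_n$, up to a point
$y\in\partial B_1$. Then $|T_n(y-y_*)|\leq2\tau_n$, so the rescaled
solution $(\hat v,\hat w)$ satisfies $|\hat v(y)|^2+|\hat w(y)|\leq Cu_n$.

The functions $f_n$, $\hat v$ and $\hat w$ all vanish to first order at
$y_*$. Thus $p=0$ and $q=0$ in the representation (\ref{fZ}) of $f_n$, and
$|a|^2=[Z,Z]\leq1$. Therefore:
$$1\leq f_n(y)\leq|\hat v(y)|+2|\hat w(y)|+\frac12|\hat v(y)|^2
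\leq C\big(u_n^{1/2}+u_n\big),$$
which contradicts (\ref{un}).
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor_MA}}]
Every $v\in\cC^1(\bar\omega,\R^k)$ forms a strict subsolution together with
$w(x)=-Mx$, if $M$ is large. Such $v$ are dense in $\cC^0$, so (i) follows
from Theorem \ref{th_main} with $\beta=2$.

For (ii), let $v\in\cC^{1,\alpha}$ be a weak solution with $F=0$, and let
$\bar B_{3t}(x_0)\subset\omega$. By Lemma \ref{lem_korn}, $v$ can be
completed to a $\cC^{1,\alpha}$ solution of (\ref{VK}) with $A=0$ near
$\bar B_t(x_0)$. Theorem \ref{th_rigid} gives
$v^1(x_0)\geq\min_{\partial B_t(x_0)}v^1$. This inequality passes to
uniform limits, and it fails for the field $|x-x_0|^2e_1$. That field is
part of a strict subsolution, so (\ref{VK}) is not fully flexible when
$k<d$. The upper bound on $k_{\rm full}(d)$ is contained in Theorem
\ref{th_main}.
\end{proof}

\end{document}
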